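\documentclass[12pt]{article}

\usepackage[indentafter]{titlesec}
\titleformat{name=\section}{}{\thetitle.}{0.8em}{\centering\scshape}
\titleformat{name=\subsection}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ques}[lemma]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ConjGeo}{\mathrm{ConjGeo}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\normalsize\textbf{ON CONJUGACY GEODESICS IN ABELIAN-BY-FREE GROUPS}}
\author{Claude}
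\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodart constructed a group with decidable Word Problem and undecidable Conjugacy Problem whose conjugacy geodesics form a context-free language. We give a short proof of a stronger statement: the language can be made regular. The argument uses elementary linear algebra and the existence of a recursively enumerable, non-recursive set. We also give self-contained proofs of his two companion theorems, on groups with
\begin{itemize}[leftmargin=6mm]
\item Subgroup Membership that is decidable, but not uniformly so;
\item a rational growth series, but no algorithm for the Word Problem.
\end{itemize}
\end{abstract}

Fix a set $P$ of odd primes which is recursively enumerable and not recursive, and consider the ring
\[ V=\F_2\bigl[\,t,\ t^{-1},\ (1+t^p)^{-1}\ (p\in P)\,\bigr]\subset \F_2(t). \]
Our main example is a semidirect product
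\[ G=V\rtimes F, \]
where $F$ is the free group on two letters $s,t$. The letter $t$ acts by multiplication, and this alone makes the Conjugacy Problem undecidable. We are then free to choose the action of $s$. We use that freedom to merge so many conjugacy classes that the length of a class can be read off from its image in $F$.

The motivation comes from Bodart's paper \cite{Bodart}, which proves three separation theorems using central extensions of lamplighter groups. The one with by far the longest proof concerns conjugacy, and $G$ gives a new proof of it. For the other two we keep Bodart's strategy and remove the external inputs. No proof below depends on a result of \cite{Bodart}.

\subsection{Conjugacy geodesics}
Let $S$ be a finite symmetric generating set of a group $G$. We write $\bar w$ for the element represented by a word $w\in S^\star$, and $g\sim g'$ for conjugacy.
\begin{itemize}[leftmargin=8mm]
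\item $\norm g_S$ denotes word length, and $\norm{[g]}_S$ is the least word length of a conjugate of $g$.
\item A word $w$ is a \emph{conjugacy geodesic} if it has exactly $\norm{[\bar w]}_S$ letters. These words form the language $\ConjGeo(G,S)$.
\end{itemize}
Ciobanu, Hermiller, Holt and Rees \cite[\S1]{CHHR} record an example of Miller in which this language is recursive and the Conjugacy Problem is undecidable. They ask what regularity of the language implies for the complexity of that problem. Bodart \cite[Theorems 3 and 4.1]{Bodart} obtained an example with decidable Word Problem and an unambiguously context-free language. Every regular language is unambiguously context-free, so his theorem is contained in the following one.

\begin{thm}\label{thm:conj}
There is a group $G$ with a finite symmetric generating set $S$ for which the Word Problem is decidable, the Conjugacy Problem is undecidable, and $\ConjGeo(G,S)$ is regular.
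\end{thm}

The proof in \cite{Bodart} works in a central extension of $C_2\wr F$. It classifies the shortest elements of each conjugacy class of the wreath product, building on Mercier \cite{Mercier}, and then writes a grammar for their geodesics. Both steps disappear here: apart from one single letter, our conjugacy geodesics are the lifts of the cyclically reduced words of $F$.

The ingredients have precedents. Building an action of a free group by finite approximations is classical for permutation actions \cite{McDonough,Dixon,BM}, and we use a linear version of that method. Merging conjugacy classes one requirement at a time is in the spirit of \cite{HNN,Osin}, although we need neither HNN extensions nor small cancellation. Inverting an enumerable set of primes is a standard device of computable algebra. Abelian-by-free groups with undecidable Conjugacy Problem appear in \cite{BMV}.

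\subsection{Subgroup Membership}
For $I\subset\Z\setminus\{0\}$ with $I=-I$, let $\chi_I$ be the indicator function of $I$, and put
\[ G_I=\bigl\la a,t,z \bigm| a^2=z^2=[a,z]=[t,z]=1,\ [a,t^iat^{-i}]=z^{\chi_I(i)}\ (i\in\Z)\bigr\ra. \]
These groups are due to Genevois, see \cite{FFG}. \emph{Subgroup Membership} is decidable in a group if each finitely generated subgroup has its own membership algorithm. \emph{Uniform Subgroup Membership} asks for a single algorithm, which receives the generators of the subgroup as part of its input.

\begin{thm}[{Bodart \cite[Theorem 1]{Bodart}}]\label{thm:member}
For a suitable recursive set $I$, Subgroup Membership is decidable in $G_I$, while Uniform Subgroup Membership is not.
\end{thm}

The original proof invokes Romanovskii's algorithm for metabelian groups. Since only a non-uniform algorithm is needed, the structure of modules over a principal ideal domain is enough.

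\subsection{Growth series}
The \emph{volume growth series} $\Gamma_{G,S}(x)$ is the power series whose $n$-th coefficient counts the elements with $\norm g_S\le n$.

\begin{thm}[{Bodart \cite[Theorem 2]{Bodart}}]\label{thm:growth}
Some group $G_I$ with undecidable Word Problem has a finite generating set $S$ for which $\Gamma_{G_I,S}(x)$ is rational.
\end{thm}

The original proof quotes Johnson's computation for $C_2\wr\Z$. With a different generating set, the count takes a few lines.

\section{Generalities}

\subsection{The ring}
We store elements of $V$ as fractions of polynomials, so arithmetic and equality are computable. Since $P$ is recursively enumerable, we can list the elements of $V$. We will never need to test whether a given fraction belongs to $V$.

\begin{lemma}\label{lem:ring}
Let $n\ge1$, and let $p$ be an odd prime.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
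\item Every $v\in V$ is congruent modulo $(1+t^n)V$ to a polynomial of degree less than $n$.
\item $1\in(1+t^p)V$ if and only if $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image $A$ of $\F_2[t]$ in $V/(1+t^n)V$ consists of the classes of polynomials of degree less than $n$, so it is finite. If an element of $A$ is invertible in $V/(1+t^n)V$, it has finite multiplicative order, and its inverse lies in $A$. As $V$ is generated by polynomials and inverses of polynomials, $A$ is the whole quotient.

(b) If $p\in P$, then $1+t^p$ is invertible in $V$. Conversely, if $1+t^p$ is invertible in $V$, then it divides in $\F_2[t]$ a product $t^k\prod_j(1+t^{q_j})$ with all $q_j\in P$. Evaluating at a primitive $p$-th root of unity in $\overline{\F_2}$ gives $p\mid q_j$, hence $p=q_j$, for some $j$.
\end{proof}

\subsection{The action}
We now regard $V$ as a vector space over $\F_2$. Call $h\in F$ \emph{admissible} if it is cyclically reduced and ends with $s^{\pm1}$. Every element of $F$ is conjugate to an admissible element or to a power of $t$.

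\begin{prop}\label{prop:action}
There is a computable linear action of $F$ on $V$, with $t$ acting by multiplication, such that
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $F$ is transitive on $V\setminus\{0\}$;
\item $(1+h)V=V$ for every admissible $h$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $s$ in stages. At any moment, $s$ is an automorphism of a finite subspace $W\le V$, initially $W=0$. An isomorphism between two subspaces of a finite vector space extends to an automorphism of that space. We may therefore enlarge $W$, and extend $s$, in either of two ways:
\begin{itemize}[leftmargin=8mm]
\item we can make $W$ contain a given vector;
\item we can send finitely many given inputs to given outputs, provided that the inputs are linearly independent modulo $W$, and so are the outputs.
\end{itemize}
List all pairs $(v,h)$ with $v\in V\setminus\{0\}$ and $h$ admissible. For each pair in turn, perform the following three steps, where $W$ always denotes the current subspace.

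\emph{Step 1.} Enlarge $W$ so that $v\in W$.

\emph{Step 2.} As $W$ is finite, there is $j\ge0$ with $t^jv\notin W$ and $t^j\notin W$. Prescribe $s(t^jv)=t^j$. Then $t^{-j}st^j$ sends $v$ to $1$.

\emph{Step 3.} Write $h=t^{k_m}s^{\varepsilon_m}\cdots t^{k_1}s^{\varepsilon_1}$, with $k_i\in\Z$ and $\varepsilon_i=\pm1$. Since $h$ is cyclically reduced,
\begin{equation}\label{eq:reduced}
k_i=0\ \Longrightarrow\ \varepsilon_{i+1}=\varepsilon_i\qquad\text{(subscripts modulo $m$)}.
\end{equation}
Let $D\ge0$ bound the degrees of the polynomials lying in $W$. The monomials of degree greater than $D$ are linearly independent modulo $W$. Choose an integer $d>D+2\max_i\abs{k_i}$, and put
\[ y_i=t^{id}\quad(1\le i\le m),\qquad x_{i+1}=t^{k_i}y_i\quad(1\le i<m),\qquad x_1=t^{k_m}y_m+v. \]
We prescribe $s^{\varepsilon_i}(x_i)=y_i$ for all $i$. Thus $x_i$ is an input and $y_i$ an output of $s$ if $\varepsilon_i=1$, and the roles are exchanged if $\varepsilon_i=-1$.

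Let us check that this is allowed. Modulo $W$, which contains $v$, all $2m$ vectors are monomials of degree greater than $D$. By the choice of $d$, the only coincidences among these monomials are $x_{i+1}\equiv y_i$ with $k_i=0$. In that case \eqref{eq:reduced} says that one of the two vectors is an input and the other is an output. So the inputs are independent modulo $W$, and so are the outputs.

Applying the letters of $h$ from right to left, we now find
\[ hx_1=t^{k_m}y_m=x_1+v,\qquad\text{that is,}\qquad v=(1+h)x_1. \]

By Step 1, the subspaces $W$ exhaust $V$, so we obtain an automorphism $s$ of $V$. As $F$ is free, this defines an action. Steps 2 and 3 give (a) and (b). Each step is a finite computation, in which we take the first available choice. To evaluate $s^{\pm1}(v)$ for $v\in V$, run the construction until $v\in W$.
\end{proof}

\section{Conjugacy geodesics and the Conjugacy Problem}

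We prove Theorem \ref{thm:conj}. Let $G=V\rtimes F$ for the action just constructed, with product $(v,h)(v',h')=(v+hv',hh')$ and projection $\pi\colon G\to F$. We identify $h\in F$ with $(0,h)$, and set
\[ a=(1,1_F),\qquad b=at,\qquad S=\{a,\,s^{\pm1},\,t^{\pm1},\,b^{\pm1}\}. \]
The set $S$ is symmetric since $a^2=1_G$, and it generates $G$ by Proposition \ref{prop:action}(a). Because the action is computable, we can evaluate any word as a pair $(v,h)$ and compare it with $(0,1_F)$. Hence the Word Problem is decidable.

The other two properties come from the formula
\begin{equation}\label{eq:conj}
(u,f)\,(v,h)\,(u,f)^{-1}=\bigl(fv+(1+fhf^{-1})u,\ fhf^{-1}\bigr).
\end{equation}
In particular, taking $f=1_F$, we can change $v$ by any element of $(1+h)V$ without leaving the conjugacy class of $(v,h)$.

\subsection{Undecidability}
By \eqref{eq:conj}, the conjugates of $(0,h)$ with second coordinate $h$ are exactly the pairs $((1+h)u,h)$ with $u\in V$. For an odd prime $p$, Lemma \ref{lem:ring}(b) therefore gives
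\[ t^p\sim at^p\iff 1\in(1+t^p)V\iff p\in P. \]
As $P$ is not recursive, the Conjugacy Problem is undecidable.

\subsection{Regularity}
For $h\in F$, let $\norm{[h]}_F$ be the length of its cyclic reduction.

\begin{lemma}\label{lem:length}
Every $g\ne1_G$ satisfies $\norm{[g]}_S=\max\bigl\{1,\norm{[\pi(g)]}_F\bigr\}$.
\end{lemma}

\begin{proof}
The inequality $\ge$ holds because $\pi(S)\subset\{1_F,s^{\pm1},t^{\pm1}\}$. Neither side changes when $g$ is conjugated or inverted, so for the reverse inequality we may assume that $g=(v,h)$ falls into one of three cases.
\begin{itemize}[leftmargin=8mm]
\item If $h=1_F$, then $v\neq0$, and $g\sim a$ by Proposition \ref{prop:action}(a).
\item If $h$ is admissible, then $g\sim(0,h)$ by Proposition \ref{prop:action}(b).
\item If $h=t^n$ with $n\ge1$, then Lemma \ref{lem:ring}(a) provides $c_i\in\{0,1\}$ with
\[ g\sim\bigl(c_0+c_1t+\dots+c_{n-1}t^{n-1},\,t^n\bigr)=(a^{c_0}t)(a^{c_1}t)\cdots(a^{c_{n-1}}t). \]
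This is a product of $n$ letters from $\{t,b\}$.\qedhere
\end{itemize}
\end{proof}

Let $\mathcal L$ be the set of words over $S\setminus\{a\}$, including the empty word, which become cyclically reduced when each $b^{\pm1}$ is replaced by $t^{\pm1}$. We apply Lemma \ref{lem:length} to a word $w\in S^\star$. If $\pi(\bar w)=1_F$, then $w$ is a conjugacy geodesic exactly when it is empty or equal to $a$. If $\pi(\bar w)\ne1_F$, then $w$ is a conjugacy geodesic exactly when it has $\norm{[\pi(\bar w)]}_F$ letters, that is, when $w\in\mathcal L$. Hence
\[ \ConjGeo(G,S)=\mathcal L\cup\{a\}. \]
A finite automaton recognises $\mathcal L$ by remembering the first letter and the most recent letter it has read. This completes the proof of Theorem \ref{thm:conj}.\hfill$\square$

\begin{rem}
The argument bypasses $C_2\wr F$, so it does not recover Bodart's description of the conjugacy geodesics of that particular group. It also leaves the finitely presented case untouched.
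\end{rem}

\begin{ques}
Can the group in Theorem \ref{thm:conj} be finitely presented?
\end{ques}

\section{Membership problems and growth series}

We turn to Theorems \ref{thm:member} and \ref{thm:growth}. From now on $a,t,z$ denote the generators of $G_I$. Let $R=\F_2[t^{\pm1}]$. Killing $z$ leaves the standard presentation of $L=C_2\wr\Z=R\rtimes\Z$, and we write $\tau\colon G_I\to L$ for the quotient map.

As in \cite[\S1]{Bodart}, we put coordinates on $G_I$. Let $\omega\colon R\times R\to\F_2$ be the bilinear form with $\omega(t^i,t^j)=1$ exactly when $j>i$ and $j-i\in I$. It is invariant under multiplication by $t$, so
\[ (u,\varepsilon,n)(v,\delta,m)=\bigl(u+t^nv,\ \varepsilon+\delta+\omega(u,t^nv),\ n+m\bigr) \]
is a group law on $R\times\F_2\times\Z$. The elements $a=(1,0,0)$, $z=(0,1,0)$ and $t=(0,0,1)$ satisfy the relations of $G_I$. The resulting homomorphism from $G_I$ is an isomorphism on $\la z\ra$ and modulo $\la z\ra$, hence is an isomorphism.

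If $I$ is recursive, these coordinates solve the Word Problem. Conversely, a solution to the Word Problem decides $I$, since $[a,t^iat^{-i}]\ne1$ exactly when $i\in I$.

\subsection{Proof of Theorem \ref{thm:member}}
We first show that Subgroup Membership is decidable whenever $I$ is recursive. Fix a finitely generated $H\le G_I$, and let $K=\tau(H)$.

Membership in $K$ is decidable. Indeed, if $K\le R$, then $K$ is finite. Otherwise, choose $k\in K$ whose image $n>0$ generates the image of $K$ in $\Z$. An element $y\in L$ lies in $K$ exactly when its image in $\Z$ is a multiple $jn$ and $yk^{-j}\in K\cap R$. Conjugation by $k$ multiplies $R$ by $t^n$, so $K\cap R$ is a submodule of $R$ over the principal ideal domain $A=\F_2[t^{\pm n}]$. As $R$ is free of rank $n$ over $A$, there are a basis $e_1,\dots,e_n$ and elements $d_i\in A$ with $K\cap R=\bigoplus_i Ad_ie_i$. With these finitely many data built into the algorithm, membership in $K\cap R$ amounts to $n$ divisibility tests.

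Now let $g\in G_I$. If $\tau(g)\notin K$, then $g\notin H$. Otherwise, search for $h\in H$ with $\tau(h)=\tau(g)$. Then $g\in H$ exactly when $gh^{-1}$ lies in the fixed finite set $H\cap\la z\ra$, and the Word Problem decides this.

For the negative part, take a computable enumeration $p_1,p_2,\dots$ of $P$, and let $I=\{\pm p_m^{\,m}:m\ge1\}$. This set is recursive, since a prime power $p^m$ lies in $I$ exactly when $p=p_m$. Let $p$ be a prime.
\begin{itemize}[leftmargin=8mm]
\item If $p=p_m$, then $z=[a,t^{p^m}at^{-p^m}]\in\la a,t^p\ra$.
\item If $p\notin P$, then $I\cap p\Z=\emptyset$, so $\omega$ vanishes on $\F_2[t^{\pm p}]$. Hence the set $\F_2[t^{\pm p}]\times\{0\}\times p\Z$ is a subgroup containing $a$ and $t^p$, but not $z$.
\end{itemize}
Thus $z\in\la a,t^p\ra$ if and only if $p\in P$. Uniform Subgroup Membership is undecidable, even with two generators and the fixed target $z$.\hfill$\square$

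\subsection{Proof of Theorem \ref{thm:growth}}
We give $L$ its well-known Diestel--Leader generators $T=\{t^{\pm1},(at)^{\pm1}\}$, see \cite{Woess}. View $(u,n)\in L$ as a position $n\in\Z$ together with a lamp on each edge $[i,i+1]$, lit when $t^i$ occurs in $u$. Right multiplication by a generator crosses one edge, and may or may not switch its lamp.

Suppose that the smallest interval containing $0$, $n$ and all lit edges extends $l$ edges to the left and $r$ edges to the right of the segment between $0$ and $n$. Then $\norm{(u,n)}_T=\abs n+2l+2r$, the length of a shortest walk from $0$ to $n$ covering this interval. The $\abs n$ middle lamps are arbitrary. An overhang of length $l\ge1$ has $2^{l-1}$ configurations, as its outermost lamp is lit. Therefore
\begin{align*}
\Sigma(x):=\sum_{y\in L}x^{\norm y_T}
&=\Bigl(\sum_{n\in\Z}(2x)^{\abs n}\Bigr)\Bigl(1+\sum_{l\ge1}2^{l-1}x^{2l}\Bigr)^2\\
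&=\frac{1+2x}{1-2x}\left(\frac{1-x^2}{1-2x^2}\right)^2.
\end{align*}
Let $S=\tau^{-1}(T)$. Then $\norm z_S=2$. For $g\notin\la z\ra$ we have $\norm g_S=\norm{\tau(g)}_T$: lift a geodesic for $\tau(g)$, and multiply one letter by $z$ if necessary. It follows that
\[ \Gamma_{G_I,S}(x)=\frac{2\Sigma(x)-1+x^2}{1-x} \]
for every $I$. Any non-recursive $I$ gives the required example.\hfill$\square$

\end{document}
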